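\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ic}{\mathcal I}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Inf}{\textup{Inf}}
\newcommand{\Var}{\textup{Var}}
\newcommand{\Corr}{\textup{Corr}}

\begin{document}

\title{Variance and geodesic overlap\\ in dynamical first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parskip=5pt plus1pt minus1pt \parindent=0pt

\begin{abstract}
\noindent Ahlberg, Deijfen and Sfragara proposed that the variance of the first-passage time has the same order as the time integral of the expected overlap between the geodesics before and after a resampling of the weights. They proved this for integer-valued weights, and for continuous weights up to an error that is linear in the distance. We prove the relation with no error term, in every dimension and at every level of noise. The result holds whenever the passage time has finite variance and the weight distribution is `useful', meaning that the edges of minimal weight are subcritical. This includes continuous distributions. We also show that the threshold is sharp: in the plane the relation can fail for every critical or supercritical mass at the minimum. As consequences we obtain quantitative forms of chaos and of multiple valleys.
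\end{abstract}

\section{Introduction}

When the ground state energy of a disordered system fluctuates less than classical concentration inequalities allow, the ground state is expected to be unstable under small perturbations of the disorder. Chatterjee~\cite{Cha} made this precise for Gaussian systems, where the variance of the energy is a time integral of the expected overlap between the original and the perturbed ground state. Ahlberg, Deijfen and Sfragara~\cite{ADS} brought the idea to first-passage percolation, and deduced that geodesics are chaotic.

Outside of the integer-valued setting, the relation between variance and overlap obtained in~\cite{ADS} has an error term that exceeds both of the quantities being compared. Our aim is to remove this term, and to determine how much mass the weight distribution may have at its minimum before the relation breaks down.

\subsection{Model description}

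Fix $d\ge2$, let $\Ec$ be the edge set of $\Z^d$, and let $|x|$ be the $\ell^1$-norm. A \emph{path} is always self-avoiding, whereas a \emph{walk} need not be. The edges carry i.i.d.\ non-negative weights $\omega(e)$ with distribution function $F$. The passage time $T(\gamma)$ of a path is the sum of its weights, and $T(x,y)$ is the infimum of $T(\gamma)$ over paths from $x$ to $y$. A minimiser is a \emph{geodesic}.

Let $\omega'$ be an independent copy of $\omega$, and let the clocks $U(e)$ be independent and uniform on $[0,1]$. For $t\in[0,1]$, the configuration $\omega_t$ equals $\omega'(e)$ on the \emph{resampled} edges, those with $U(e)\le t$, and $\omega(e)$ on the others. We fix $v\in\Z^d\setminus\{0\}$, write $T=T(0,v)$, and use the subscript $t$ for objects computed in $\omega_t$.

Let $r$ be the infimum of the support of $F$. Following van den Berg and Kesten~\cite{BK93}, we call $F$ \emph{useful} if
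\begin{equation}\label{eq:useful}
F(r)<p_c\ \text{ when }r=0,\qquad F(r)<\vec p_c\ \text{ when }r>0,
\end{equation}
where $p_c$ and $\vec p_c$ are the thresholds for bond percolation and oriented bond percolation on $\Z^d$. Every continuous distribution is useful. With $W,W',W_1,W_2,\ldots$ denoting independent variables of law $F$, our moment condition is
\begin{equation}\label{eq:moment}
\E\big[\min\{W_1,\ldots,W_{2d}\}^2\big]<\infty.
\end{equation}
It is equivalent to $\E[T^2]<\infty$; see~\cite{CD}.

If $F$ has atoms there may be several geodesics from $0$ to $v$, and we treat ties in two ways. As in~\cite{ADS}, we let $\pi$ be the set of edges that belong to all of them. We also fix an arbitrary enumeration of the paths from $0$ to $v$, and let $\Gamma$ be the first geodesic in the list. We write $|\Gamma_0\cap\Gamma_t|$ for the number of common \emph{vertices}, so that $|\pi_0\cap\pi_t|\le|\Gamma_0\cap\Gamma_t|$. The constants $c,C\in(0,\infty)$, and those implicit in $\asymp$, depend on $d$ and $F$ but not on $v$, $t$ or the enumeration.

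\subsection{Main results}

The relation proposed in~\cite{ADS} reads
\begin{equation}\label{eq:relation}
\E\big[(T_0-T_t)^2\big]\asymp\int_0^t\E\big[|\pi_0\cap\pi_s|\big]\,ds,
\end{equation}
where the left-hand side equals $2\Var(T)$ for $t=1$. Assuming $F(0)<p_c$ and $\E[W^2]<\infty$, it is proved there for integer-valued weights. For distributions with $F(r)=0$, it is shown that for each $\vep>0$
$$
c(\vep)\bigg(\int_0^1\E\big[|\pi_0\cap\pi_s|\big]\,ds-\vep|v|\bigg)\le\Var(T)\le C\int_0^1\E\big[|\pi_0\cap\pi_s|\big]\,ds,
$$
and the authors state their belief that the term $\vep|v|$ is unnecessary. This term is large in comparison with the variance, since by~\cite{BKS,DHS}
\begin{equation}\label{eq:BKS}
\Var(T)\le C\frac{|v|}{\log|v|}\quad\text{for $|v|\ge2$, if }F(0)<p_c\text{ and }\E\big[W^2(\log W)_+\big]<\infty.
\end{equation}
Our first theorem confirms their belief, for a larger class of distributions and for both notions of overlap.

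\begin{theorem}\label{th:main}
Let $d\ge2$, and let $F$ be useful and satisfy~\eqref{eq:moment}. Then, uniformly in $v\neq0$ and $t\in[0,1]$,
$$
\E\big[(T_0-T_t)^2\big]\asymp\int_0^t\E\big[|\pi_0\cap\pi_s|\big]\,ds\asymp\int_0^t\E\big[|\Gamma_0\cap\Gamma_s|\big]\,ds.
$$
\end{theorem}

Without~\eqref{eq:moment} the variance is infinite. Usefulness is not needed for~\eqref{eq:relation} when the weights are integers, by~\cite{ADS}. Our second theorem shows that in general the threshold in~\eqref{eq:useful} cannot be raised.

\begin{theorem}\label{th:counter}
Let $d=2$ and $p\in[\vec p_c,1)$. There is a distribution $F$ on $[1,2]$ with $F(1)=p$, and a sequence $(v_j)_{j\ge1}$, such that for $v=v_j$ and all $t\in[0,1]$
$$
\E\big[|\pi_0\cap\pi_t|\big]\ge j\,\Var(T)>0.
$$
In particular,~\eqref{eq:relation} fails for $t=1$.
\end{theorem}

Theorem~\ref{th:main} gives the transition from stability to chaos at $t\asymp\Var(T)/|v|$ with explicit rates.

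\begin{corollary}\label{cor:chaos}
Under the assumptions of Theorem~\ref{th:main}, for all $t\in(0,1]$,
$$
\Corr(T_0,T_t)\ge1-C\frac{t|v|}{\Var(T)}\qquad\text{and}\qquad\E\big[|\Gamma_0\cap\Gamma_t|\big]\le C\frac{\Var(T)}{t}.
$$
\end{corollary}

For continuous weights, the bound on the overlap in~\cite{ADS} is $o(|v|)$ when $t\gg\Var(T)/|v|$. Corollary~\ref{cor:chaos} and~\eqref{eq:BKS} give $C|v|/(t\log|v|)$, and any improvement of~\eqref{eq:BKS} carries over without loss. The multiple valleys theorem of~\cite{ADS} becomes quantitative in the same way.

\begin{corollary}\label{cor:mv}
Let $F$ be useful with $\E[W^2]<\infty$, and let $k\ge2$, $\lambda\ge1$ and $t\in(0,1]$. With probability at least $1-1/\lambda$ there are paths $\gamma_1,\ldots,\gamma_k$ from $0$ to $v$ such that for all $i\ne j$
$$
|\gamma_i\cap\gamma_j|\le C\lambda k^2\frac{\Var(T)}{t}\qquad\text{and}\qquad T(\gamma_i)-T\le C\lambda kt|v|.
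$$
\end{corollary}

\subsection{Method of proof}

We start from the covariance formula of~\cite{ADS}, which expresses the left-hand side of~\eqref{eq:relation} through the co-influences of the edges. An edge has substantial influence when it would stay on the geodesic even if its weight were somewhat larger than $r$. Edges near which the geodesic is noticeably slower than the minimal speed are easily accounted for in this way. The difficulty is that the overlap might be carried by unusually fast stretches. Such stretches make up a small fraction of one geodesic, but this says little about the overlap, which may be a vanishing fraction of the geodesic.

We therefore compare the bad part of the overlap with the overlap itself, instead of with $|v|$. We cut $\Gamma_0$ into blocks, and consider a window after a common vertex in which most blocks are fast. There are three cases.
\begin{enumerate}[\quad (i)]
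\item Many of the blocks are close to $\Gamma_t$ and are not of essentially minimal weight. Each of these contributes to the co-influences, and a covering argument along $\Gamma_0$ charges the common vertex to them.
\item Many of the fast blocks are avoided by $\Gamma_t$. This is exponentially unlikely relative to the overlap, by the Cauchy--Schwarz inequality.
\item Many of the blocks have essentially minimal weight. We replace them by slightly slower ones, which are far more likely, and recover the lost time at the next scale. Both geodesics still pass nearby, so this case too is exponentially unlikely relative to the overlap.
\end{enumerate}
The contributions from (ii) and (iii) are then absorbed in the overlap.

\subsection{Related results}

A relation of the type~\eqref{eq:relation} is proved in~\cite{ADS2} for last-passage percolation with a class of unbounded weights, for which every vertex on the geodesic has substantial influence. Nguyen~\cite{Ngu} obtained a version with error terms for the chemical distance in Bernoulli percolation. Sharper statements are known for solvable last-passage models: see Ganguly and Hammond~\cite{GH} on the stability of geodesics, and Ahlberg, Hillairet and Toropova~\cite{AHT} on noise sensitivity. Chaos estimates are used to improve variance bounds for rotationally invariant models by Basu, Sidoravicius and Sly~\cite{BSS}.

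The use of local modifications to control the weights along a geodesic goes back to~\cite{BK93}. Nakajima~\cite{Nak} used it to show that $\pi$ has linear size for useful distributions. Our Proposition~\ref{prop:key} can be viewed as a version of this fact for the intersection of two correlated geodesics. The counting of pivotal edges in Section~\ref{sec:open} is in the spirit of Menshikov's argument for subcritical percolation; see~\cite[Chapter~5]{Gri}.

\subsection{Future work and outline}

Two conjectures in~\cite{ADS} predict that the overlap is of order $|v|$ for $t\ll\Var(T)/|v|$, and that $T_0$ and $T_t$ decorrelate for $t\gg\Var(T)/|v|$. We do not prove either of them. It would also be interesting to extend Theorem~\ref{th:counter} to $d\ge3$.

Section~\ref{sec:tools} collects the tools we need, and Section~\ref{sec:inf} bounds the co-influences. Section~\ref{sec:open} contains a percolation estimate that is needed when $F(r)>0$. Theorem~\ref{th:main} and Corollary~\ref{cor:chaos} are proved in Section~\ref{sec:main}, Theorem~\ref{th:counter} in Section~\ref{sec:counter}, and Corollary~\ref{cor:mv} in Section~\ref{sec:mv}.

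\section{The covariance formula and other tools}\label{sec:tools}

Until the end of Section~\ref{sec:main}, $F$ is useful and satisfies~\eqref{eq:moment}. We write $B(u,R)=\{z\in\Z^d:|z-u|\le R\}$, and $\Ec(B)$ for the set of edges with both endpoints in $B$.

\subsection{Passage time estimates}

By~\cite[Proposition~5.8]{Kes}, there is $a>0$ such that
\begin{equation}\label{eq:kesten}
\PP\big(\text{some path $\gamma$ from $0$ has at least $n$ edges and }T(\gamma)<an\big)\le Ce^{-cn}.
\end{equation}
Hence geodesics exist and are finite in number, and $\E[|\Gamma|]\le\E[T]/a+C\le C|v|$.

The \emph{excess} of a path $\gamma$ from $x$ to $y$ is $T(\gamma)-r|x-y|$. It is non-negative, and the excess of a subpath is at most that of the whole path. For $g\ge0$ let
$$
\tau_g(x):=\PP\big(T(0,x)\le r|x|+g\big),
$$
which is positive when $g>0$. By~\cite[Lemma~5.5]{BK93}, there is $\delta>0$ such that
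\begin{equation}\label{eq:vdBK}
\tau_{\delta|x|}(x)\le Ce^{-c|x|}\quad\text{for all }x\in\Z^d.
\end{equation}

\subsection{Correlation inequalities}

The BK inequality states that decreasing events, determined by finitely many independent real variables, occur on disjoint sets of variables with probability at most the product of their probabilities; see~\cite{BK85}, and~\cite{AGH} for general distributions.

We also use Harris' inequality for the pair $(\omega_0,\omega_t)$: two increasing functions of $(\omega_0(e),\omega_t(e))_{e\in A}$, with $A$ finite, are positively correlated. Indeed, given $\omega_0$ the variables $\omega_t(e)$ are independent, and they are stochastically increasing in $\omega_0$, so it suffices to apply the usual inequality twice.

Let $\xi$ record the set of edges resampled by time $t$, together with the weights of all other edges. Given $\xi$, the configurations $\omega_0$ and $\omega_t$ are i.i.d. With $\hat f:=\E[f(\omega_0)|\xi]$ we thus have
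$$
\langle f_1,f_2\rangle_t:=\E[f_1(\omega_0)f_2(\omega_t)]=\E[\hat f_1\hat f_2].
$$
Consequently $\|f\|_t:=\langle f,f\rangle_t^{1/2}$ is a seminorm, it is monotone on non-negative functions, and the Cauchy--Schwarz inequality holds. By Jensen's inequality, $\E[\hat f^2]$ can only decrease when more edges are resampled. So $\|f\|_t$ is non-increasing in $t$, and
\begin{equation}\label{eq:average}
\|\E_Af\|_t\le\|f\|_t,
\end{equation}
where $\E_A$ averages over the weights in the edge set $A$. In particular, both $\E[|\pi_0\cap\pi_t|]$ and
$$
\phi(t):=\E\big[|\Gamma_0\cap\Gamma_t|\big]=\sum_{u\in\Z^d}\|\one_{\{u\in\Gamma\}}\|_t^2
$$
are non-increasing, and they are at most $C|v|$.

Say that one path from $0$ to $v$ \emph{beats} another if it has smaller passage time, or has the same passage time and comes earlier in the enumeration. For a finite vertex set $B$, let $f_B$ be the indicator that $\Gamma$ meets $B$. Then $f_B=1$ exactly when some path beats all paths that avoid $B$, so $f_B$ is non-increasing in the weights on $\Ec(B)$. Since $f_B\le\sum_{z\in B}\one_{\{z\in\Gamma\}}$,
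\begin{equation}\label{eq:balls}
\sum_{u\in\Z^d}\|f_{B(u,R)}\|_t^2\le|B(0,R)|^2\,\phi(t).
\end{equation}

\subsection{The covariance formula}

Let $D_e^xT$ be the value of $T$ when $\omega(e)$ is set to $x$, minus the $F$-average of this value over $x$. Define the \emph{co-influences} and their sum by
$$
\Inf_e(t):=\int\E[D_e^xT_0\,D_e^xT_t]\,dF(x),\qquad\Ic(t):=\sum_{e\in\Ec}\Inf_e(t).
$$
It is proved in~\cite[Section~3]{ADS}, for an arbitrary square integrable function of the weights, that $\Ic$ is non-negative and non-increasing and that
\begin{equation}\label{eq:cov}
\E\big[(T_0-T_t)^2\big]=2\int_0^t\Ic(s)\,ds.
\end{equation}

\section{Bounding the co-influences}\label{sec:inf}

As in~\cite{ADS}, we describe the influence of an edge by a threshold. Let $Z(e)$ be the passage time from $0$ to $v$ with $e$ deleted, minus the passage time with $\omega(e)$ set to zero. It is finite and does not depend on $\omega(e)$. As a function of $\omega(e)$, the passage time $T$ equals a constant plus $\omega(e)\wedge Z(e)$. If $\omega(e)<Z(e)$ then $e\in\pi$, and if $e$ lies on some geodesic then $\omega(e)\le Z(e)$. Writing $Z_s=Z_s(e)$, and taking $W,W'$ independent of everything else, we obtain
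\begin{equation}\label{eq:inf}
\Inf_e(t)=\E\big[(W\wedge Z_0-W'\wedge Z_0)(W\wedge Z_t-W'\wedge Z_t)\one_{\{W'<W\}}\big].
\end{equation}
Both factors are non-negative on $\{W'<W\}$.

Let $\eta>0$ satisfy $\PP(W\ge r+\eta)>0$; it will be chosen in Section~\ref{sec:main}. Set
$$
h_e:=\one_{\{Z(e)\ge r+\eta\}},\qquad\psi(t):=\sum_{e\in\Ec}\|h_e\|_t^2.
$$
The next proposition places the quantities of interest between $\psi$ and $\phi$.

\begin{prop}\label{prop:sandwich}
For $t\le1/2$, with constants that may depend on $\eta$, we have $\psi(t)\ge c$ and
$$
c\,\psi(t)\le\Ic(t)\le C\phi(t),\qquad c\,\psi(t)\le\E\big[|\pi_0\cap\pi_t|\big]\le\phi(t).
$$
\end{prop}

\begin{proof}
If all edges at the origin have weight at least $r+\eta$, then $h_e=1$ for the first edge of $\Gamma$. Since $\|h_e\|_t\ge\|h_e\|_1=\E[h_e]$, this gives $\psi(t)\ge c$.

Suppose that $Z_0,Z_t\ge r+\eta$. If $W'\le r+\eta/2$ and $W\ge r+\eta$, then both factors in~\eqref{eq:inf} are at least $\eta/2$. If $U(e)>t$ and $\omega(e)\le r+\eta/2$, then $e\in\pi_0\cap\pi_t$. These two events are independent of $(Z_0,Z_t)$ and have probability at least $c$, which proves the lower bounds.

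It remains to show that $\Ic(t)\le C\phi(t)$. The endpoints of $e$ are joined by $2d-1$ edge-disjoint paths that avoid $e$ and have at most nine edges each. Let $D$ be the least of their passage times. Then $Z(e)\le D$, and $\PP(W\wedge D>x)\le(9\,\PP(W>x/9))^{2d}$, so $\E[(W\wedge D)^2]<\infty$ by~\eqref{eq:moment}. Let
$$
\Phi:=\int(x\wedge D_0)(x\wedge D_t)\,dF(x),
$$
so that $\E[\Phi]\le\E[(W\wedge D)^2]$. Let $B$ be the ball of radius nine around an endpoint of $e$. By~\eqref{eq:inf},
$$
\Inf_e(t)\le\E\big[\Phi\one_{\{W'<Z_0\wedge Z_t\}}\big]=\frac{\E\big[\Phi\one_{\{U(e)>t,\ \omega(e)<Z_0\wedge Z_t\}}\big]}{1-t}\le2\,\E\big[\Phi f_B(\omega_0)f_B(\omega_t)\big].
$$
Condition on the variables outside $\Ec(B)$. The function $\Phi$ depends only on the weights on $\Ec(B)$ and is increasing in them, while $f_B$ is decreasing. Harris' inequality gives $\Inf_e(t)\le2\E[\Phi]\,\|f_B\|_t^2$, and we sum over $e$ using~\eqref{eq:balls}.
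\end{proof}

\section{Paths of minimal weight}\label{sec:open}

In this section we show that allowing a bounded excess makes a connection more likely by an arbitrary power of its length.

\begin{prop}\label{prop:fragile}
For every integer $N\ge1$ there is $g>0$ such that $\tau_0(x)\le|x|^{-N}\tau_g(x)$ for all $x$ with $|x|$ large enough.
\end{prop}

If $F(r)=0$ then $\tau_0(x)=0$ for $x\ne0$, so we assume that $p:=F(r)>0$. Call an edge \emph{open} if its weight is $r$, and \emph{closed} otherwise. When $r>0$ we assume by symmetry that $x$ has non-negative coordinates, and throughout this section all paths are then oriented in the positive coordinate directions. In both cases $\tau_0(x)$ is the probability of an open path from $0$ to $x$. An open path with $\ell$ edges starts at a given vertex with probability at most $Ce^{-c\ell}$, by~\eqref{eq:kesten} when $r=0$ and by~\eqref{eq:vdBK} when $r>0$.

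Let $n=|x|$ be large and $\ell=\lceil(\log n)^2\rceil$. From now on we consider only edges in $B(0,n^2)$. Let $\mathcal A$ be the event that there is an open path from $0$ to $x$. Since $\tau_0(x)\ge p^n$, we have $\PP(\mathcal A)\ge\tau_0(x)-Ce^{-cn^2}\ge\tau_0(x)/2$. Let $\mathcal G\subseteq\mathcal A$ be the event that, in addition, every open path with $\ell$ edges shares an edge with every open path from $0$ to $x$. By the BK inequality,
\begin{equation}\label{eq:G}
\PP(\mathcal G)\ge\PP(\mathcal A)\big(1-Cn^{2d}e^{-c\ell}\big)\ge\tau_0(x)/4.
\end{equation}
An edge is \emph{pivotal} if it lies on every open path from $0$ to $x$. We shall close some pivotal edges. The next two lemmas show that this can be done in many ways, and undone in few.

\begin{lemma}\label{lma:many}
On $\mathcal G$ there are at least $n/\ell-1$ pivotal edges.
\end{lemma}

\begin{proof}
Give capacity two to the pivotal edges and capacity one to the other open edges. Every cut between $0$ and $x$ has capacity at least two. By the max-flow min-cut theorem there are two open paths from $0$ to $x$ whose common edges are all pivotal. On $\mathcal G$, the second path cannot contain $\ell$ consecutive non-pivotal edges. As it has at least $n$ edges, the claim follows.
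\end{proof}

Fix $j\ge1$, and identify a configuration $\sigma$ with its set of open edges. Call a set $S$ of $j$ closed edges \emph{admissible} for $\sigma$ if $\sigma\cup S\in\mathcal G$ and all edges of $S$ are pivotal in $\sigma\cup S$.

\begin{lemma}\label{lma:few}
Every $\sigma$ has at most $(C\ell^d)^j$ admissible sets.
\end{lemma}

\begin{proof}
For each admissible $S$ choose an open path from $0$ to $x$ in $\sigma\cup S$. List $S$ as $s_1,\ldots,s_j$ in the order of that path, and let $y_i$ be the vertex at which the path enters $s_i$. It suffices to show that if $S$ and $S'$ have the same first $i-1$ edges, then $|y_i-y_i'|\le2\ell$.

Let $\rho(z)$ be the length of a shortest open path from $0$ to $z$ in $\sigma\cup\{s_1,\ldots,s_{i-1}\}$. Let $\gamma$ and $\gamma'$ be such shortest paths to $y_i$ and $y_i'$. By symmetry we may assume that $\rho(y_i)\le\rho(y_i')$. Let $\gamma^+$ be the part after $s_i$ of the path chosen for $S$. The paths $\gamma$ and $\gamma'$ are open in $\sigma\cup S$ and avoid the pivotal edge $s_i$, so neither has a vertex on $\gamma^+$. Thus $\gamma$, $s_i$ and $\gamma^+$ form an open path from $0$ to $x$ in $\sigma\cup S$.

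Since $\sigma\cup S\in\mathcal G$, this path contains one of the last $\ell+1$ vertices of $\gamma'$, say $z$. (If $\gamma'$ has fewer than $\ell$ edges, take $z=0$.) Necessarily $z$ lies on $\gamma$. Now $|z-y_i'|\le\ell$, and $\rho(z)\ge\rho(y_i')-\ell\ge\rho(y_i)-\ell$ gives $|z-y_i|\le\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fragile}]
Take $j=N+1$, and let $\mathcal A'$ be the event that an admissible set exists. Closing $j$ open edges multiplies the probability of a configuration by $((1-p)/p)^j$. Counting pairs of a configuration in $\mathcal G$ and a set of $j$ pivotal edges, Lemmas~\ref{lma:many} and~\ref{lma:few} give
$$
\binom{\lfloor n/\ell\rfloor-1}{j}\Big(\frac{1-p}{p}\Big)^j\PP(\mathcal G)\le(C\ell^d)^j\,\PP(\mathcal A').
$$
On $\mathcal A'$ there is a path from $0$ to $x$ with $j$ closed edges. Choose $b$ with $\PP(W\le r+b\,|\,W>r)\ge1/2$. Then $\tau_{jb}(x)\ge2^{-j}\PP(\mathcal A')$. Together with~\eqref{eq:G} this yields $\tau_{jb}(x)\ge c_j(n/\ell^{d+1})^{N+1}\tau_0(x)$, so $g=jb$ works.
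\end{proof}

\section{Bounding the overlap}\label{sec:main}

In view of Proposition~\ref{prop:sandwich}, the main step towards Theorem~\ref{th:main} is the following.

\begin{prop}\label{prop:key}
There are $\eta>0$ with $\PP(W\ge r+\eta)>0$, $t_0\in(0,1/2]$ and $C<\infty$ such that $\phi(t)\le C\psi(t)$ for all $v\ne0$ and $t\le t_0$.
\end{prop}

We first fix the parameters, all of which depend only on $d$ and $F$. Take $\delta$ from~\eqref{eq:vdBK}, and set $\kappa=\frac12F(r+\delta/2)$ and $N=36d+12$. Take $g$ from Proposition~\ref{prop:fragile}, applied with exponent $N+1$. For an integer $m$, write
$$
V=|B(0,m)|\le(3m)^d,\qquad q=\max_{|x|=m}\tau_{\delta m}(x)\le Ce^{-cm}.
$$
Fix $m$ so large that
\begin{equation}\label{eq:m}
m>6g/\delta,\qquad8Vq^{1/12}\le1,\qquad128\cdot3^{6d}\kappa^{-12g/\delta}\le m^2,
\end{equation}
and that $\tau_0(x)\le\frac12m^{-N}\tau_g(x)$ whenever $m/3\le|x|\le2m$. Since $\tau_\vep(x)\to\tau_0(x)$ as $\vep\to0$, we may then fix $\vep\in(0,g)$ such that
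\begin{equation}\label{eq:eps}
\tau_\vep(x)\le m^{-N}\tau_g(x)\quad\text{whenever }m/3\le|x|\le2m,
\end{equation}
and such that $\eta:=\vep/(3m)$ satisfies $\PP(W\ge r+\eta)>0$. Next, fix $L\ge2m$ so that, for all $|x|\le2m$, a path from $0$ to $x$ with at most $L$ edges and excess at most $g$ exists with probability at least $\tau_g(x)/2$. Finally, fix $t_0\in(0,1/2]$ with $(1-t_0)^{L+dV}\ge1/2$. In the rest of the proof $t\le t_0$.

The \emph{block} of a geodesic starting at its vertex $z$ is the subpath from $z$ to the first later vertex at distance $m$ from $z$, if there is one. It lies in $B(z,m)$. A block is \emph{costly} if its excess is larger than $\delta m$, and \emph{minimal} if its excess is at most $\vep$. Note that $\vep<g<\delta m$.

The \emph{blocks after $u$} are the consecutive blocks $\gamma_1,\gamma_2,\ldots$, where $\gamma_i$ runs from $z_{i-1}$ to $z_i$ and $z_0=u$. If $|u-v|>km$, there are at least $k$ of them.

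\subsection{Blocks that are not minimal}

Let $\chi_z$ be the indicator that $z\in\Gamma$ and that the block starting at $z$ exists and is not minimal.

\begin{lemma}\label{lma:local}
We have $\sum_z\|\chi_z\|_t^2\le C\psi(t)$.
\end{lemma}

\begin{proof}
For each $y$ with $|y-z|=m$, fix a path $e_1,\ldots,e_m$ from $z$ to $y$. Suppose that $\chi_z=1$ and that the block ends at $y$. Change the weights of $e_1,\ldots,e_m$, one at a time, to arbitrary values in $[r,r+\eta]$. Consider the walk obtained from $\Gamma$ by using these edges in place of the block. The new part has passage time at most $rm+m\eta$, and the rest has become slower by at most $m\eta$. So $T$ has decreased by more than $\vep-2m\eta=m\eta$.

One of the changes, say that of $e_i$, thus decreased $T$ by more than $\eta$. This forces $Z(e_i)>r+\eta$ in the configuration just before that change. Integrating over the new values and summing over $y$ gives
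$$
F(r+\eta)^m\chi_z\le\sum_{y}\sum_{i=1}^m\E_{\{e_1,\ldots,e_{i-1}\}}h_{e_i}.
$$
By~\eqref{eq:average}, $\|\chi_z\|_t\le C\sum_{e\in\Ec(B(z,m))}\|h_e\|_t$. Square and sum over $z$.
\end{proof}

\subsection{Blocks avoided by the other geodesic}

The next lemma says that a rare feature of $\omega_0$ remains rare when both geodesics are required to pass nearby, provided that $\Gamma_t$ makes no use of it.

\begin{lemma}\label{lma:avoid}
Let $B$ be finite and $A\subseteq\Ec(B)$, and let $\mathcal H$ be an event determined by the restriction of $\omega_0$ to $A$. Then
$$
\PP\big(\mathcal H,\ \Gamma_0\text{ and }\Gamma_t\text{ meet }B,\ \Gamma_t\text{ has no edge in }A\big)\le\PP(\mathcal H)^{1/2}(1-t)^{-|A|/2}\|f_B\|_t^2.
$$
\end{lemma}

\begin{proof}
Let $f$ be the indicator that some path with no edge in $A$ beats all paths that avoid $B$. Then $f\le f_B$, and $f$ does not depend on the weights in $A$. The probability in question is at most $\E[\one_{\mathcal H}f_B(\omega_0)f(\omega_t)]$.

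This expectation is unchanged if we condition on no edge of $A$ being resampled. Write $\E'$ for expectation under this conditioning, under which $\mathcal H$ is determined by $\xi$. We obtain the bound
$$
\E'[\one_{\mathcal H}\hat f_B\hat f]\le\E'[\hat f_B^2]^{1/2}\,\E'[\one_{\mathcal H}\hat f^2]^{1/2}.
$$
Here $\E'[\hat f_B^2]\le(1-t)^{-|A|}\|f_B\|_t^2$. Moreover, $\hat f$ does not depend on the variables attached to $A$, so $\E'[\one_{\mathcal H}\hat f^2]=\PP(\mathcal H)\|f\|_t^2\le\PP(\mathcal H)\|f_B\|_t^2$.
\end{proof}

\subsection{Minimal blocks}

For $u\in\Z^d$ and $k\ge1$, let $B_k(u):=B(u,2km+L)$. Let $\mathcal M_k(u)$ be the event that
\begin{itemize}
\item $u\in\Gamma_0\cap\Gamma_t$;
\item each of $\Gamma_0$ and $\Gamma_t$ has at least $2k$ blocks after $u$, and at least $k$ of the first $2k$ are costly (in $\omega_0$ and $\omega_t$, respectively);
\item at least $k/6$ of the first $k$ blocks of $\Gamma_0$ after $u$ are minimal.
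\end{itemize}

\begin{lemma}\label{lma:minimal}
We have $\PP(\mathcal M_k(u))\le\kappa^{-2m}2^{-k}\|f_{B_k(u)}\|_t^2$.
\end{lemma}

\begin{proof}
Write $B=B_k(u)$. By a \emph{jump} we mean an additional undirected edge between two possibly equal vertices, with a prescribed cost. We first encode the event by a list of jumps, and then estimate the probability of each list.

\emph{Step 1: the list of jumps.} Suppose that $\mathcal M_k(u)$ occurs. Let $\gamma_i$, $i\in I$, be the minimal blocks among the first $k$ blocks of $\Gamma_0$ after $u$. Set $j=\lfloor6gk/(\delta m)\rfloor+1$, so that $j\le k$ by~\eqref{eq:m}. In each of $\Gamma_0$ and $\Gamma_t$, replace the first $j$ costly blocks after $u$ by jumps of cost $(r+\delta/2)m$, which we call \emph{shortcuts}. This lowers the cost of each geodesic by more than $j\delta m/2>3gk$.

Next we modify the walk obtained from $\Gamma_t$, treating the indices $i\in I$ in turn. If the current walk uses no edge of $\gamma_i$, set $a_i=b_i=z_{i-1}$. Otherwise let $a_i,b_i$ be the first and the last vertex of $\gamma_i$ that it visits, named in their order along $\gamma_i$, and replace the portion between these visits by a jump of cost $r|a_i-b_i|+g$. Every edge and every jump costs at least $r$ times the distance between its endpoints, so the cost of the walk increases by at most $g$. At the end, the walk uses no edge of any $\gamma_i$ with $i\in I$.

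The points $a_i,b_i$ cut $\gamma_i$ into three pieces, possibly trivial, each of excess at most $\vep$ in $\omega_0$. To a piece with endpoints $x,y$ we associate a jump of cost $r|x-y|+g$, which we call a \emph{repair}. The jumps in the previous paragraph are among the repairs. In the walk obtained from $\Gamma_0$ we replace all the pieces by their repairs, which increases its cost by at most $3gk$.

For both $s\in\{0,t\}$ we now have a walk from $0$ to $v$, made of jumps and of edges outside the minimal blocks $\gamma_i$, whose cost in $\omega_s$ is strictly less than $T_s$. The list of shortcuts and repairs is determined by the endpoints of the first $2k$ blocks of both geodesics, three sets of indices, and the points $a_i,b_i$. The number of possible lists is therefore at most
$$
V^{4k}\cdot2^{5k}\cdot V^{2k}=(32V^6)^k.
$$

\emph{Step 2: a fixed list.} Let $T_s^*\ge T_s$ be the infimum of the passage times in $\omega_s$ of the paths from $0$ to $v$ that avoid $B$, with $T_s^*=\infty$ if there are none. It does not depend on the weights on $\Ec(B)$. Let $\mathcal C$ be the event that, for both $s\in\{0,t\}$, some walk from $0$ to $v$ made of edges and of jumps from the list has cost in $\omega_s$ less than $T_s^*$.

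Condition on the clocks and on all weights outside $\Ec(B)$. Then $\mathcal C$ is a decreasing event in the independent variables $\omega(e),\omega'(e)$ for $e\in\Ec(B)$. If Step~1 produces the given list, then $\mathcal C$ occurs, and the endpoints of each repair are joined in $B$ by a path of excess at most $\vep$ in $\omega_0$. These events occur on disjoint sets of variables. The BK inequality, followed by averaging over the conditioning, gives
\begin{equation}\label{eq:BKstep}
\PP\big(\mathcal M_k(u)\text{ occurs with this list}\big)\le\PP(\mathcal C)\prod_{\text{repairs }xy}\tau_\vep(y-x).
\end{equation}

Say that a jump is \emph{realised} if its endpoints are joined by a path in $B$ whose passage time is at most the cost of the jump in both $\omega_0$ and $\omega_t$. Considering paths with no resampled edge, we see that a shortcut is realised with probability at least $\kappa^m$. A repair $xy$ has $|x-y|\le2m$, so by the choice of $L$ and $t_0$ it is realised with probability at least $\tau_g(y-x)/4$.

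If $\mathcal C$ occurs and all jumps are realised, then $T_s<T_s^*$ for both values of $s$, so both geodesics meet $B$. All these events are decreasing in the weights of $\omega_0$ and $\omega_t$ on $\Ec(B)$. Harris' inequality, conditionally on the variables outside $\Ec(B)$, gives
\begin{equation}\label{eq:Harrisstep}
\|f_B\|_t^2\ge\PP(\mathcal C)\,\kappa^{2jm}\prod_{\text{repairs }xy}\frac{\tau_g(y-x)}4.
\end{equation}

\emph{Step 3: summation.} We have $\tau_\vep\le\tau_g$. For each $i\in I$, one of the three repairs has $|x-y|\ge m/3$, and~\eqref{eq:eps} applies to it. Since $|I|\ge k/6$ and $jm\le6gk/\delta+m$, it follows from~\eqref{eq:Harrisstep} that the right-hand side of~\eqref{eq:BKstep} is at most
$$
\kappa^{-2jm}\big(64m^{-N}\big)^{k/6}\|f_B\|_t^2\le\kappa^{-2m}\big(2\kappa^{-12g/\delta}m^{-6d-2}\big)^k\|f_B\|_t^2.
$$
Multiplying by $(32V^6)^k\le(32\cdot3^{6d}m^{6d})^k$ and using~\eqref{eq:m} completes the proof.
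\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Call a vertex $z$ \emph{marked} if $\chi_z(\omega_0)=1$ and $\Gamma_t$ meets $B(z,m)$. For $u\in\Gamma_0\cap\Gamma_t$, call the scale $k$ \emph{good} if either $|u-v|\le km$, or for each of the two geodesics at least half of the first $k$ blocks after $u$ are costly. All large scales are good. Let $\mathcal B_k(u)$ be the event that
\begin{itemize}
\item $u\in\Gamma_0\cap\Gamma_t$, $|u-v|>km$, and the scale $2k$ is good;
\item among the first $k$ blocks of $\Gamma_0$ after $u$, more than $k/2$ are not costly, and fewer than $k/6$ start at a marked vertex.
\end{itemize}

\begin{lemma}\label{lma:bad}
We have $\PP(\mathcal B_k(u))\le C2^{-k}\|f_{B_k(u)}\|_t^2$.
\end{lemma}

\begin{proof}
There are at most $(2V)^k$ choices of the block endpoints $z_1,\ldots,z_k$ and a set $I\subseteq\{1,\ldots,k\}$. Given a choice, let $\mathcal H$ be the event that in $\omega_0$ there are edge-disjoint paths from $z_{i-1}$ to $z_i$ in $B(z_{i-1},m)$, for $i\in I$, each of excess at most $\delta m$. By the BK inequality, $\PP(\mathcal H)\le q^{|I|}$.

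If $|u-v|\le2km$, then $v\in B_k(u)$ and $\|f_{B_k(u)}\|_t=1$. Taking $I$ to index the blocks that are not costly, we get $\PP(\mathcal B_k(u))\le(2V)^kq^{k/2}\le2^{-k}$ from~\eqref{eq:m}.

Suppose that $|u-v|>2km$. On $\mathcal B_k(u)$, more than $k/3$ of the first $k$ blocks of $\Gamma_0$ are not costly and start at an unmarked vertex. For each such block $\gamma_i$, either $\gamma_i$ is minimal or $\Gamma_t$ avoids $B(z_{i-1},m)$. If the former holds for at least $k/6$ blocks, then $\mathcal M_k(u)$ occurs and Lemma~\ref{lma:minimal} applies.

Otherwise the latter holds for a set $I$ of at least $k/6$ blocks that are not costly. For each choice of the endpoints and of $I$ we apply Lemma~\ref{lma:avoid} with $B=B_k(u)$ and $A=\bigcup_{i\in I}\Ec(B(z_{i-1},m))$. As $|A|\le kdV$, this case has probability at most
$$
(2V)^kq^{k/12}2^{k/2}\|f_{B_k(u)}\|_t^2\le2^{-k}\|f_{B_k(u)}\|_t^2,
$$
again by~\eqref{eq:m}.
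\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lma:bad} and~\eqref{eq:balls}, we may fix an integer $J$, depending only on $d$ and $F$, such that
\begin{equation}\label{eq:absorb}
\sum_{k\ge J}\sum_{u}\PP(\mathcal B_k(u))\le C\sum_{k\ge J}2^{-k}|B_k(0)|^2\phi(t)\le\frac14\phi(t).
\end{equation}
Call $u\in\Gamma_0$ \emph{dense} if, in some subpath of $\Gamma_0$ starting at $u$, a fraction at least $1/(6V)$ of the vertices are marked. Take the first dense vertex with its subpath, then the first dense vertex beyond that subpath, and so on. The chosen subpaths are disjoint and cover all dense vertices. Hence there are at most $6V$ times as many dense vertices as marked ones.

For $u\in\Gamma_0\cap\Gamma_t$, consider the first good scale among $J,2J,4J,\ldots$. If it is $J$, then either $|u-v|\le Jm$, or $\chi_z(\omega_0)=1$ for some $z\in B(u,Jm)$.

Otherwise it is $2k$, where $k\ge J$ is not good. Then $|u-v|>km$, and for one of the geodesics more than half of the first $k$ blocks after $u$ are not costly. Since $(\omega_0,\omega_t)$ is exchangeable, we may assume that this geodesic is $\Gamma_0$, at the price of a factor two. The first $k$ blocks contain at most $kV$ vertices, so either $u$ is dense or $\mathcal B_k(u)$ occurs.

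Summing over $u$ and using~\eqref{eq:absorb}, we obtain
$$
\phi(t)\le|B(0,Jm)|+\sum_u\sum_{z\in B(u,Jm)}\langle\chi_z,\one_{\{u\in\Gamma\}}\rangle_t+12V\sum_z\langle\chi_z,f_{B(z,m)}\rangle_t+\frac12\phi(t).
$$
By the Cauchy--Schwarz inequality, Lemma~\ref{lma:local} and~\eqref{eq:balls}, the two sums are at most $C\sqrt{\psi(t)\phi(t)}$. Since $\phi(t)$ is finite, it follows that $\phi(t)\le C(1+\psi(t))$. Finally, $\psi(t)\ge c$ by Proposition~\ref{prop:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Propositions~\ref{prop:sandwich} and~\ref{prop:key} give
$$
\Ic(s)\asymp\E\big[|\pi_0\cap\pi_s|\big]\asymp\phi(s)\quad\text{for }s\le t_0.
$$
All three functions are non-negative and non-increasing on $[0,1]$. For each of them, the integral over $[0,t]$ is therefore between $1$ and $1/t_0$ times the integral over $[0,t\wedge t_0]$. The theorem now follows from~\eqref{eq:cov}.
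\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chaos}]
By Theorem~\ref{th:main} and the monotonicity of $\phi$,
$$
2\Var(T)\big(1-\Corr(T_0,T_t)\big)=\E\big[(T_0-T_t)^2\big]\le Ct\phi(0)\le Ct|v|,
$$
and $t\phi(t)\le\int_0^1\phi(s)\,ds\le C\Var(T)$.
\end{proof}

\section{Distributions that are not useful}\label{sec:counter}

In this section $d=2$, and we prove Theorem~\ref{th:counter}. The idea is to look in a direction in which edges of weight almost $1$ percolate, but edges of weight exactly $1$ do not. The former property keeps the variance bounded, and the latter makes $\pi$ large.

Call $y_1+y_2$ the \emph{level} of a point $y$, and $y_1-y_2$ its \emph{position}. Let $\alpha_s$ be the edge speed of oriented percolation with parameter $s\in[\vec p_c,1]$, and let $K_s=\{y:|y_1-y_2|\le\alpha_s(y_1+y_2),\ y_1,y_2\ge0\}$. We use the following facts.
\begin{enumerate}[\quad (a)]
\item The speed $\alpha_s$ is strictly increasing in $s$, with $\alpha_{\vec p_c}=0$ and $\alpha_1=1$; see~\cite{Dur}.
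\item Let $s>\vec p_c$, and start oriented percolation from $\ell$ consecutive sites on one level. It dies out with probability at most $C_se^{-c_s\ell}$. For each $\beta<\alpha_s$, the probability that it is alive after $n$ steps, but that its rightmost point has advanced by less than $\beta n$, decays exponentially in $n$, uniformly in $\ell$. See~\cite[Sections~3, 10 and~11]{Dur}.
\item For i.i.d.\ weights in $[1,2]$ there is a norm $\mu\ge|\cdot|$ such that $\max_{|y|\le2n}|T(0,y)-\mu(y)|=o(n)$ almost surely~\cite{CD}. If the mass at $1$ is $s\in[\vec p_c,1)$, then for $y$ in the first quadrant, $\mu(y)=|y|$ if and only if $y\in K_s$; see~\cite{DL,Mar}.
\end{enumerate}

Fix $p\in[\vec p_c,1)$. We consider weights $\omega(e)=1+G(Y_e)$, where the $Y_e$ are independent and uniform on $[0,1]$, and where $G:[0,1]\to[0,1]$ vanishes on $[0,p]$ and is strictly increasing on $[p,1]$. Their distribution has mass $p$ at $1$ and no other atom.

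\begin{lemma}\label{lma:stage}
For all $s\in(p,1)$, $a\in(0,1]$ and $M<\infty$ there is $v\neq0$ with the following property. If $G\le1/|v|$ on $[0,s]$ and $G\ge a$ on $(s,1]$, then
$$
\sum_{e\in\Ec}\PP(e\in\pi)^2\ge M\,\Var(T).
$$
\end{lemma}

\begin{proof}
We compare $\omega$ with three configurations that do not depend on $G$:
$$
\omega^+(e)=1+\one_{\{Y_e>s\}},\qquad\omega^-(e)=1+a\one_{\{Y_e>s\}},\qquad\omega^\circ(e)=1+\one_{\{Y_e>p\}}.
$$
Their passage times and norms carry the same superscripts. Let $x$ be a rational point in the interior of $K_s$ with $|x|=1$, and let $v=nx\in\Z^2$ with $n\to\infty$. Set $X=T^+(0,v)-n\in[0,n]$. We have $\omega^-\le\omega\le\omega^++1/n$, and geodesics have at most $2n$ edges, so
\begin{equation}\label{eq:X}
n\le T\le n+X+2.
\end{equation}

\emph{The variance is bounded.} For a fixed direction a bound of this kind is due to Zhang~\cite{Zha}; we need one that does not depend on $x$. Call $e$ open if $Y_e\le s$. For $\ell\le\sqrt n$, let $S$ be the set of sites of the first quadrant on level $\ell$. By (b) and symmetry, outside an event of probability at most $C_se^{-c_s\ell}+C_xe^{-c_xn}$, there are three open oriented paths from level $\ell$ to level $n-\ell$: two that start in $S$ and end on either side of $v-S$, and one that ends in $v-S$. By planarity, the third either starts in $S$ or meets one of the other two. So there is an open oriented path from $S$ to $v-S$, and $X\le2\ell$.

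Since $X\le n$, we get $\limsup_n\E[(X+2)^2]<C'_s$ for a constant $C'_s$ that does not depend on $x$. By~\eqref{eq:X}, $\Var(T)\le C_s'$ for large $n$. Moreover, $X/n\to0$ in probability.

\emph{The set $\pi$ is large.} By (a), the boundary rays of $K_s$ lie outside $K_p$. By (c) there is thus $\theta>0$ such that $\mu^\circ(x)\ge1+3\theta$ for all $x$ as above that are close enough to the boundary of $K_s$. With probability tending to one, $T^\circ(0,v)\ge(1+2\theta)n$ and $X+2\le\theta n$. Then every geodesic of $\omega$ has at most $(1+\theta)n$ edges, and hence at least $\theta n$ edges with $Y_e>p$. Each of these has $1<\omega(e)\le Z(e)$. As $Z(e)$ is independent of $\omega(e)$ and there is no atom above $1$, the last inequality is almost surely strict. So $|\pi|\ge\theta n$.

\emph{The set $\pi$ is confined.} By~\eqref{eq:X}, every vertex $y$ on a geodesic of $\omega$ satisfies $T^-(0,y)+T^-(y,v)\le n+X+2$. By (c) and compactness, with probability tending to one, all the points $y/n$ lie in any prescribed neighbourhood of
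$$
\big\{w:\mu^-(w)+\mu^-(x-w)\le1\big\}=K_s\cap(x-K_s).
$$
The area of this parallelogram tends to zero as $x$ approaches the boundary of $K_s$. Given $\rho>0$, we may therefore choose $x$ so that, with probability tending to one, $\pi$ is contained in a deterministic set of at most $\rho n^2$ edges.

The likely events above are defined through $\omega^\pm$ and $\omega^\circ$, so all estimates are uniform in $G$. For large $n$, the Cauchy--Schwarz inequality gives
$$
\sum_{e\in\Ec}\PP(e\in\pi)^2\ge\frac{(\theta n/2)^2}{\rho n^2}=\frac{\theta^2}{4\rho}.
$$
It remains to take $\rho\le\theta^2/(4MC_s')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $1=s_0>s_1>\cdots$ decrease to $p$, and let $a_1=1$. Given $a_j$, let $G$ increase linearly from $a_j/2$ to $a_j$ on $(s_j,s_{j-1}]$. Take $v_j$ from Lemma~\ref{lma:stage} with $s=s_j$, $a=a_j/2$ and $M=j$, and set $a_{j+1}=\min\{a_j/2,1/|v_j|\}$.

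The resulting function $G$, extended by zero on $[0,p]$, satisfies the conditions of the lemma for every $j$. The variance is positive since $T$ is not constant. The theorem follows because $\E[|\pi_0\cap\pi_t|]\ge\E[|\pi_0\cap\pi_1|]=\sum_e\PP(e\in\pi)^2$.
\end{proof}

\section{Multiple valleys}\label{sec:mv}

We prove Corollary~\ref{cor:mv} by the construction used in~\cite{Cha,ADS}. Let $\omega^{(1)},\ldots,\omega^{(k)}$ be obtained from $\omega$ by resampling each edge with probability $t$, independently for the $k$ copies, and let $\gamma_i$ be the geodesic $\Gamma$ in $\omega^{(i)}$. For $i\ne j$, the pair $(\omega^{(i)},\omega^{(j)})$ has the law of $(\omega_0,\omega_s)$ with $s=1-(1-t)^2\ge t$. Corollary~\ref{cor:chaos} therefore gives
$$
\E\big[|\gamma_i\cap\gamma_j|\big]\le C\Var(T)/t.
$$
Since $(\omega_0,\omega_t)$ is exchangeable and the resampling is independent of $\Gamma_0$,
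$$
\E[T(\gamma_i)]=\E[T_t(\Gamma_0)]\le\E[T]+t\,\E[W]\,\E[|\Gamma|]\le\E[T]+Ct|v|.
$$
The corollary follows from Markov's inequality, applied to $\sum_{i<j}|\gamma_i\cap\gamma_j|$ and to $\sum_i(T(\gamma_i)-T)$. \qed

When~\eqref{eq:BKS} applies, we may take $t=(\log|v|)^{-1/2}$ and $k=\lambda=\lfloor(\log|v|)^{1/8}\rfloor$. With probability tending to one, there are then $k$ paths whose pairwise overlaps and delays $T(\gamma_i)-T$ are all at most $C|v|(\log|v|)^{-1/8}$.

\end{document}
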